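\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Critical windows in random-player Maker-Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a random-player Maker-Breaker game on the edges of $K_n$, one player claims edges uniformly at random and the other plays optimally. For the classical spanning properties, the critical bias was determined to first order by Krivelevich and Kronenberg and by Groschwitz and Szab\'o. We find the next term in both versions of the game. Against a random Breaker, the critical bias is $\frac n2-\Theta(\sqrt n)$ for Hamiltonicity, $n-\Theta(\sqrt n)$ for a perfect matching, and $\frac nk-\Theta(\sqrt n)$ for $k$-connectivity with $k\ge2$. For a random Maker we determine the limiting probability of winning at every bias. With bias $\ln\ln n+(k-1)\ln\ln\ln n+c$, she builds a $k$-connected graph against an optimal Breaker with probability $\exp(-e^{-c}/(k-1)!)+o(1)$. The same law holds for a perfect matching with $k=1$ and for a Hamilton cycle with $k=2$.
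\end{abstract}

\section{Introduction}

A Maker-Breaker game on $E(K_n)$ is given by an increasing graph property $\mathcal P$ and two positive integers $m$ and $b$, the \emph{biases}. In each round of the $(m:b)$ game, Breaker claims $b$ free edges and then Maker claims $m$ free edges. Play stops when no free edge is left, and Maker wins if her graph has the property $\mathcal P$. For a fixed integer $k\ge1$, we call the following the \emph{games of degree $k$}:
\begin{itemize}
\item the minimum degree $k$ game and the $k$-vertex-connectivity game;
\item if $k=1$, also the perfect-matching game (where $n$ is even);
\item if $k=2$, also the Hamiltonicity game.
\end{itemize}
In each of them Maker needs minimum degree at least $k$.

The study of biased games goes back to Chv\'atal and Erd\H os \cite{CE}. When both players are optimal, the largest $b$ for which Maker wins the $(1:b)$ game is $(1+o(1))n/\ln n$, both for connectivity \cite{GeS} and for Hamiltonicity \cite{Kri}. The same value arises when both players are random. This led Krivelevich and Kronenberg \cite{KK}, and independently Groschwitz and Szab\'o \cite{GS1,GS2}, to ask what happens when exactly one player is random, meaning that each of this player's edges is uniform among the free edges. There are two versions, the $(1:b)$ \emph{random-Breaker} game and the $(m:1)$ \emph{random-Maker} game.

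We begin with a random Breaker. In a game of degree $k$ Maker needs $kn/2$ edges, so she loses if $b\ge n/k$. It was proved in \cite{KK} that for fixed $\eps>0$ and $b\le(1-\eps)n/k$ she w.h.p.\ builds a Hamilton cycle ($k=2$), a perfect matching ($k=1$) or a $k$-connected graph ($k\geq 2$) in $(1+o(1))kn/2$ rounds. For the first two games, \cite{GS2} gives the same threshold and a win in $kn/2+O(\ln n)$ rounds. The possibility of letting $\eps$ tend to zero is mentioned in \cite{KK}, without a rate. Our first two theorems determine, up to a constant factor, how small $\eps$ can be.

\begin{theorem}\label{thm:maker}
For every $k\ge1$ there is $C>0$ such that the following holds in every game of degree $k$ other than $1$-connectivity. Let $Cn^{-1/2}\le\eps=\eps(n)<1$, let $b\le(1-\eps)\frac nk$, and let $\omega=\omega(n)\to\infty$. Then Maker has a strategy which w.h.p.\ wins the $(1:b)$ random-Breaker game within $\frac{kn}2+\frac C\eps+\omega$ rounds.
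\end{theorem}

To our knowledge, the only bound previously available in the other direction was the count of Maker's edges. That bound is not tight.

\begin{theorem}\label{thm:breaker}
For every $k\ge1$ there is $c>0$ such that the following holds. If $b\ge\frac nk-c\sqrt n$, then for every strategy of Maker in the $(1:b)$ random-Breaker game, w.h.p.\ her final graph has a vertex of degree less than $k$.
\end{theorem}

Thus the critical bias of all the games in Theorem~\ref{thm:maker} is
\[ b^*=\frac nk-\Theta(\sqrt n). \]
When $\eps$ is not too small, and in particular in the range considered in \cite{KK,GS2}, Maker builds a Hamilton cycle without wasting a single move.

\begin{theorem}\label{thm:perfect}
If $b\le(1-n^{-1/4})\frac n2$, then Maker has a strategy which w.h.p.\ wins the $(1:b)$ random-Breaker Hamiltonicity game in exactly $n$ rounds.
\end{theorem}

The threshold for connectivity is also $(1+o(1))n/2$ \cite{GS2}, but here there is no term of order $\sqrt n$. Maker has fewer than $n-1$ moves when $b>\frac n2-1$, so the next theorem decides the game for every $b\neq\frac n2-1$.

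\begin{theorem}\label{thm:conn}
If $b\le\frac{n-3}2$, then Maker has a strategy which w.h.p.\ wins the $(1:b)$ random-Breaker connectivity game in exactly $n-1$ rounds.
\end{theorem}

We turn to a random Maker. Krivelevich and Kronenberg \cite{KK} showed that the critical bias for Hamiltonicity and $k$-connectivity is $\Theta(\ln\ln n)$, and asked for the constant. Groschwitz and Szab\'o \cite{GS1} proved that it is $(1+o(1))\ln\ln n$ for minimum degree $k$, connectivity and Hamiltonicity, and indicated the same for $k$-connectivity. At this precision all these games have the same threshold. We determine the probability of winning itself.

\begin{theorem}\label{thm:limit}
Fix a game of degree $k$ and let $m=m(n)\ge1$. The probability that Maker wins the $(m:1)$ random-Maker game against an optimal Breaker is
\[ \exp\left(-\frac{e^{-m}m^{k-1}}{(k-1)!}\,\ln n\right)+o(1). \]
In particular, if $m=\ln\ln n+(k-1)\ln\ln\ln n+c_n$, then this probability tends to $0$ if $c_n\to-\infty$, to $\exp(-e^{-c}/(k-1)!)$ if $c_n\to c$, and to $1$ if $c_n\to\infty$.
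\end{theorem}

These are the classical limit laws of Erd\H os--R\'enyi and Koml\'os--Szemer\'edi for $G(n,p)$ (see \cite{Bol}), with $np$ replaced by $m$ and the number of vertices replaced by $\ln n$. The reason is that Breaker has time to attack $(1+o(1))\ln n$ vertices, one after another. The main step of the proof shows that dividing his moves among several vertices does not help him.

\subsection{Notation and terminology}

We write $V=V(K_n)$ and $N=\binom n2$. The current graphs of Maker and Breaker are $M$ and $B$, and $d_M,d_B$ are the corresponding degrees. The external neighborhood of a set $S$ in a graph $G$ is $N_G(S)$. A \emph{move} is the claim of one edge. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. Throughout, $k$ is fixed, $n$ is large, and implicit constants may depend on $k$.

\section{Tools}

\subsection{Binomial and hypergeometric bounds}

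A binomial or hypergeometric variable $X$ with mean $\mu$ has variance at most $\mu$ and satisfies $\E e^{\theta X}\le\exp(\mu(e^\theta-1))$; see \cite[Chapter 2]{JLR}. Taking $\theta=\alpha$ and $\theta=\ln(x/\mu)$ gives the following bounds.

\begin{lemma}\label{lem:tail}
For such a variable $X$:
\begin{enumerate}[(a)]
\item $\Pr[X\ge(1+\alpha)\mu+\ell/\alpha]\le e^{-\ell}$ for $0<\alpha\le1$ and $\ell>0$;
\item $\Pr[X\le x]\le e^{-\mu}(e\mu/x)^x$ for $0<x\le\mu$.
\end{enumerate}
\end{lemma}

We also use that a uniformly random $pN$-subset of an $N$-set avoids $a$ given elements with probability at most $(1-p)^a$, and contains them all with probability at most $p^a$.

\subsection{The random player}

We use the \emph{permutation strategy} of Groschwitz and Szab\'o \cite{GS2}. At any moment, the random player may secretly order the free edges uniformly at random, and from then on always claim the first free edge in this order. This does not change the distribution of the game. If the order is chosen at the start, then when $\ell$ edges have been claimed in total, all edges of the random player are among the first $\ell$. The \emph{position} of an edge is its place in the order.

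\begin{observation}\label{obs:mono}
The probability that a random Maker wins against an optimal Breaker is nondecreasing in $m$.
\end{observation}

\begin{proof}
Facing bias $m<m'$, Breaker imagines a game with bias $m'$, in which Maker's graph is $M'\supseteq M$. He copies each real move of Maker to $M'$. If the edge is already in $M'$, he instead adds a uniformly random edge that is free in the imagined game. In each round he also adds $m'-m$ further random edges. The imagined game has the correct distribution, and a win in it is a win in the real game.
\end{proof}

\subsection{Expanders}

A graph $G$ is an \emph{$(R,k)$-expander} if $|N_G(S)|\ge k|S|$ whenever $|S|\le R$. A \emph{booster} is a non-edge whose addition makes $G$ Hamiltonian or increases the length of a longest path. The next lemma is due to P\'osa; see \cite{Bol}.

\begin{lemma}\label{lem:posa}
A connected non-Hamiltonian $(R,2)$-expander has at least $(R+1)^2/2$ boosters.
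\end{lemma}

The following well-known fact is used only for Theorem~\ref{thm:perfect}. It is a consequence, for instance, of the expansion criterion in \cite[Theorem 1.2]{HKS}.

\begin{lemma}\label{lem:hamconn}
As $r\to\infty$, in a uniformly random graph with $r$ vertices and a given number of edges, at least $\frac14r\ln^2r$, w.h.p.\ every two vertices are joined by a Hamilton path.
\end{lemma}

\section{Random Breaker games}

\subsection{Games of degree $k$ -- Maker's side}\label{sec:maker}

Here we prove Theorem~\ref{thm:maker}. Let $C$ be large in terms of $k$. We may assume $\omega\le\sqrt n$. Put
\[ t^*=\Big(1+\frac\eps4\Big)\frac{kn}2,\qquad p=\frac{\lfloor\eps N/2\rfloor}N\ge\frac\eps3,\qquad f=\Big\lfloor\frac{8k^2}p+\frac\omega6\Big\rfloor . \]
Let Breaker use the permutation strategy, and let $G$ be the graph of the last $pN$ edges in his order. Since $t^*(b+1)\le(1-\eps/2)N$, during the first $t^*$ rounds at least $pN$ edges are free and \emph{Breaker claims no edge of $G$}. Maker does not know $G$, and we use it only in the analysis.

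Maker aims at the structure used in \cite{KK}, which we call a \emph{frame}. If $k=1$, fix disjoint sets $V_1,V_2$ of size $h=\lfloor n/2\rfloor$. A frame is then a perfect matching between them. If $k\ge2$, fix disjoint sets $V_1,\dots,V_{k-1}$ of size $h=\lfloor n/(k-1)\rfloor$. A frame then consists of a Hamilton cycle on each $V_i$ and a perfect matching between each two of these sets. The cycles and matchings are the \emph{pieces} of the frame. There are at most $k^2$ pieces, the frame is $k$-regular, and $h\ge n/(3k)$.

For $k=2$ the frame is a Hamilton cycle of $K_n$, and for every $k\ge2$ it is $k$-connected. Indeed, delete $k-1$ vertices. If each cycle loses at most one vertex, then the cycles stay connected and are joined by matching edges. Otherwise some cycle loses no vertex, and every vertex outside it has a neighbor in it. It therefore suffices to claim a frame and to join each of the at most $k$ remaining vertices to it by $k$ edges.

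Split each $V_i$ into sets $X_i$ and $Y_i$ of sizes $\lceil h/2\rceil$ and $\lfloor h/2\rfloor$, and let $X=\bigcup X_i$ and $Y=\bigcup Y_i$. Maker maintains a frame made of pairs of vertices. A pair of the frame that she does not own is \emph{missing}.

\medskip
\noindent\textbf{Stage I.} Maker builds the pieces one at a time, in \emph{steps}. In a step she is given a vertex $v$ and a set $R$, and she \emph{inspects} all pairs between $v$ and $R$. If one of them is free, she claims the first free one and puts it in the frame. Otherwise the step \emph{fails}: she puts the first pair in the frame as a missing pair, and continues without using a move.
\begin{itemize}
\item For the cycle on $V_i$, she grows a path that starts in $X_i$ and alternates between $X_i$ and $Y_i$. Here $v$ is the last vertex, and $R$ is the set of unvisited vertices on the other side. The pair that closes the cycle is missing.
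\item For the matching between $V_i$ and $V_j$, the vertex $v$ runs through $Y_i$, and $R$ is the unmatched part of $X_j$. She then repeats this with $i$ and $j$ exchanged. If $h$ is odd, the last two vertices form a missing pair.
\end{itemize}
Let $H_0$ be the resulting frame.

\medskip
\noindent\textbf{Stage II.} A \emph{repair} of a missing pair $uv$ deletes three pairs of its piece, including $uv$, and adds three pairs not owned by Breaker, so that the result is again a frame. (A deleted pair may be added back.) While there is a missing pair, Maker chooses a repair and tries to claim those added pairs which she does not yet own. If she succeeds, she updates the frame. If Breaker takes one of them first, she abandons the attempt. She forfeits if there is no repair, or if $2f$ attempts do not suffice.

\medskip
\noindent\textbf{Stage III.} Maker joins each vertex outside $\bigcup V_i$ to $k$ vertices of the frame.

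\medskip
The strategy takes at most $\frac{kn}2+6f+k^2\le\frac{kn}2+147k^2/\eps+\omega$ rounds. For large $C$ this is at most $t^*$, and at most the bound in the theorem. We now show that w.h.p.\ Maker can follow it.

\begin{lemma}\label{lem:greedy}
The frame $H_0$ is determined by the positions of the pairs between $X$ and $Y$. W.h.p.\ it has at most $f$ missing pairs.
\end{lemma}

\begin{proof}
Only pairs between $X$ and $Y$ are inspected, and none is inspected twice. Expose the position of a pair when it is inspected. How far Breaker has advanced along his order is determined by the number of rounds played and the positions of Maker's edges. Hence the exposed positions determine which inspected pairs are free, and so determine the course of Stage I. This proves the first assertion.

It also follows that the exposed positions form a uniformly random sequence of distinct elements of $[N]$. The size of $R$ in a given step does not depend on the play, so each step corresponds to a fixed block of this sequence. A step can fail only if its block avoids the last $pN$ positions. Therefore any given steps all fail with probability at most the product of their values of $(1-p)^{|R|}$.

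Each value of $|R|$ occurs at most twice in each piece, so the sum of $(1-p)^{|R|}$ over all steps is at most $\mu=2k^2/p$. Thus at least $z$ steps fail with probability at most $\mu^z/z!\le(e\mu/z)^z$. For $z=f-k^2+1$ we have $z\ge3\mu$ and $z\to\infty$, so this probability is $o(1)$. Each piece has at most one further missing pair.
\end{proof}

Let $d=\lceil ph/4\rceil$. For large $C$ we have $8f\le d/2$, and also $pd\ge C^2/(108k)\ge128(2k+1)$. By Lemma~\ref{lem:tail}(b), w.h.p.\ every vertex $u$ has at least $d$ neighbors in $G$ in each $X_i$. In particular, Maker can carry out Stage III. Let $\Gamma_i(u)$ consist of the first $d$ of these neighbors, and put $\Lambda_i(u)=N_{H_0}(\Gamma_i(u))\cap Y$. Then $|\Lambda_i(u)|\le kd$.

\begin{lemma}\label{lem:join}
W.h.p., for all $u,v,i,j$, any two disjoint sets $S\subseteq\Lambda_i(u)$ and $S'\subseteq\Lambda_j(v)$ of size at least $d/8$ are joined by an edge of $G$.
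\end{lemma}

\begin{proof}
Condition on the positions of all pairs that are not inside $Y$. This determines $H_0$, the sets $\Lambda_i(u)$, and the number of edges of $G[Y]$, which is w.h.p.\ at least $\frac p2\binom{|Y|}2$. Given this information, $G[Y]$ is uniformly random with that number of edges. The assertion therefore fails with conditional probability at most
\[ O(n^2)\cdot4^{kd}\cdot e^{-pd^2/128}\le O(n^2)e^{-d}=o(1). \qedhere\]
\end{proof}

The three-edge exchanges in the next lemma are those of \cite{KK,GS2}. The point is that the sets to be joined always lie inside the fixed sets $\Lambda_i(u)$. A union bound over all sets of size $d/8$ would cost a logarithmic factor.

\begin{lemma}\label{lem:repair}
W.h.p., throughout Stage II every missing pair has a repair.
\end{lemma}

\begin{proof}
Assume the conclusions above. Call a vertex \emph{touched} if it lies in a missing pair of $H_0$ or took part in a completed repair. A completed repair reduces the number of missing pairs and creates no new one. So there are at most $2f+6f\le d/2$ touched vertices. An untouched vertex of $X$ has the same neighbors in the current frame as in $H_0$, and they all lie in $Y$. Let $uv$ be a missing pair, so that $u$ and $v$ are touched.

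\emph{Case 1: $uv$ lies in a matching, with $u\in V_i$ and $v\in V_j$.} Write $x'$ for the partner of $x$ in this matching. Apply Lemma~\ref{lem:join} to the partners of the untouched vertices of $\Gamma_j(u)$ and of $\Gamma_i(v)$. It gives $x\in\Gamma_j(u)$ and $y\in\Gamma_i(v)$ with $x'y'\in G$. Replace $uv,xx',yy'$ by $ux,vy,x'y'$.

\emph{Case 2: $uv$ lies in the cycle on $V_i$.} Write the cycle as $u=w_1,w_2,\dots,w_h=v$. Let $I$ and $I'$ be the sets of indices of the untouched vertices of $\Gamma_i(u)$ and of $\Gamma_i(v)$. Each has at least $d/2$ elements. Let $z$ be the least integer such that $[1,z]$ contains $\lceil d/8\rceil$ elements of one of these two sets. The other set then has at least $d/8$ elements larger than $z$.

Apply Lemma~\ref{lem:join} to the vertices $w_{a-1}$, with $a\le z$ in the former set, and the vertices $w_{c+1}$, with $c>z$ in the latter. We obtain $a<c$ such that $w_{a-1}w_{c+1}\in G$, and such that $G$ joins one of $u,v$ to $w_a$ and the other to $w_c$. Replace $uv$, $w_{a-1}w_a$ and $w_cw_{c+1}$ by these three edges. The edge $w_{a-1}w_{c+1}$ creates a path from $u$ to $v$, and the other two join its ends to the ends of $w_a,\dots,w_c$. The result is a Hamilton cycle on $V_i$.

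In both cases the added pairs lie in $G$, so Breaker does not own them.
\end{proof}

During one attempt Breaker makes at most $2n$ moves, each uniform among at least $pN$ edges. Given the past, the attempt is thus abandoned with probability $O(1/(pn))=o(1)$. By Markov's inequality, w.h.p.\ at most $f$ attempts are abandoned, and then $2f$ attempts suffice. This proves Theorem~\ref{thm:maker}.

\subsection{Games of degree $k$ -- Breaker's side}

Here we prove Theorem~\ref{thm:breaker}. Fix a strategy of Maker in the minimum degree $k$ game. She makes $T=\lfloor N/(b+1)\rfloor$ moves, and we may assume $T\ge kn/2$. From $b\ge n/k-c\sqrt n$ we get
\[ T\le\frac{kn}2+s,\qquad\text{where } s=\lceil ck^2\sqrt n\rceil . \]

We count time backwards: \emph{time $r$} is the moment at which exactly $r$ complete rounds remain. Let $F_r$ be the graph of free edges at time $r$. Its number of edges $f_r$ satisfies $r(b+1)\le f_r<(r+1)(b+1)$. Let $U_r$ be the set of vertices with $d_M<k$ at time $r$. Call a move of Maker \emph{wasted} if one of its endpoints already has $d_M\ge k$. Counting degrees shows that
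\begin{equation}\label{eq:win}
\text{if Maker wins, then $|U_r|\le2r$ for all $r$, and at most $2s$ moves are wasted.}
\end{equation}

Put $r_0=\lceil\sqrt n\rceil$. A typical set of $2r_0$ vertices spans $O(r_0)$ edges of $F_{r_0}$, but some sets span many more. The next lemma shows that Maker cannot steer $U_{r_0}$ to such a set.

\begin{lemma}\label{lem:sparse}
There is an absolute constant $K$ such that the probability that Maker wins and $U_{r_0}$ spans more than $Kr_0$ edges of $F_{r_0}$ is $o(1)$.
\end{lemma}

\begin{proof}
Let $r_j=2^jr_0$, and let $J$ be maximal with $r_J\le T$. Then $2^J\ge r_0/8$ and $J=O(\ln n)$. Define
\[ x_j=\max\{e(F_{r_j}[S]):S\subseteq U_{r_j},\ |S|\le2r_0\}. \]
Clearly $x_J\le2r_0^2$.

For $j<J$, condition on the game up to time $r_{j+1}$, and suppose that $|U_{r_{j+1}}|\le2r_{j+1}$. Let Breaker order the free edges at random. By time $r_j$ the first $r_jb$ of them have been claimed. So $F_{r_j}$ lies in a uniformly random subset of $F_{r_{j+1}}$ of density
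\[ 1-\frac{r_jb}{f_{r_{j+1}}}\le1-\frac{r_j}{2r_j+1}\cdot\frac b{b+1}\le\frac12\Big(1+\frac1{r_0}\Big). \]
The set $U_{r_{j+1}}$ contains $U_{r_j}$, and it has at most $(e2^{j+1})^{2r_0}\le e^{(2j+4)r_0}$ subsets of size at most $2r_0$. Apply Lemma~\ref{lem:tail}(a) to each of them, with $\alpha=(j+1)^{-2}$ and $\ell=(2j+5)r_0$. With probability at least $1-e^{-r_0}$,
\[ x_j\le\frac12\Big(1+\frac1{r_0}\Big)\Big(1+\frac1{(j+1)^2}\Big)x_{j+1}+(j+1)^2(2j+5)r_0 . \]
By \eqref{eq:win}, outside an event of probability $o(1)$, a win for Maker implies all these inequalities. Since $\prod_{j<J}(1+r_0^{-1})(1+(j+1)^{-2})\le6$, they give
\[ x_0\le6\cdot2^{-J}\cdot2r_0^2+6r_0\sum_{j\ge0}2^{-j}(j+1)^2(2j+5)\le Kr_0 . \]
Finally, if Maker wins then $|U_{r_0}|\le2r_0$, so $U_{r_0}$ spans at most $x_0$ free edges.
\end{proof}

Choose $c=e^{-K-4}/k^2$. Condition on the game up to time $r_0$, and suppose that the edge set $E_0$ of $F_{r_0}[U_{r_0}]$ has size at most $Kr_0$. Every later move of Maker that is not wasted lies in $E_0$. We show that $E_0$ runs out too early.

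For $r\le r_0$, let $y_r$ be the number of edges of $E_0$ that are free at time $r$. In the next round Breaker claims $by_r/f_r+\xi_r$ of them. Given the past, $\xi_r$ has mean $0$ and variance at most $by_r/f_r\le Kr_0/r$. Maker then claims $I_r\in\{0,1\}$ of them. Since $b\ge r+1$, we have $b/f_r\ge1/(r+2)$, and so
\[ \frac{y_{r-1}}{r+1}\le\frac{y_r}{r+2}-\frac{\xi_r+I_r}{r+1}. \]
Summing over $s<r\le r_0$ gives
\[ \sum_{r=s+1}^{r_0}\frac{I_r}{r+1}\le K-\sum_{r=s+1}^{r_0}\frac{\xi_r}{r+1}. \]
The last sum is a martingale with variance at most $Kr_0/s^2=o(1)$. Hence w.h.p.\ the left side is at most $K+1$. On the other hand, if Maker wins, then by \eqref{eq:win} the left side is at least
\[ \sum_{r=s+1}^{r_0}\frac1{r+1}-\frac{2s}{s+1}\ge\ln\frac{r_0+2}{s+2}-2=K+2-o(1). \]
So Maker wins with probability $o(1)$. This proves Theorem~\ref{thm:breaker}.

\subsection{Winning without wasted moves}

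\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Take $p$ and $G$ as in Section~\ref{sec:maker}, with $k=2$ and $\eps=n^{-1/4}$, and let $r=\lceil\ln^2n/p\rceil$. Maker first claims a fixed edge $v_1v_2$, which is w.h.p.\ free. She then extends a path from $v_2$ by steps as in Stage I, where $R$ is now the set of all unvisited vertices. She stops when $r$ vertices are unvisited. As in Lemma~\ref{lem:greedy}, some step fails with probability at most $n(1-p)^r=o(1)$.

Let $U$ consist of the unvisited vertices and the two ends of the path. No pair inside $U$ has been inspected, so $G[U]$ is distributed like the subgraph of $G$ on a fixed set of $r+2$ vertices. By Lemmas~\ref{lem:tail}(b) and~\ref{lem:hamconn}, w.h.p.\ there is a path of free edges which spans $U$ and joins the two ends. Maker chooses any such path and claims its $r+1$ edges. Breaker takes one of them first with probability at most $(r+1)^2b/(pN)=O(n^{-1/4}\ln^4n)$.
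\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Let $q=\lceil n^{1/4}\rceil$. Fix disjoint sets $V_1,\dots,V_q$ of size $\lfloor n/(2q)\rfloor$, and let $W$ be their union. Maker first claims a spanning tree of each $V_i$. She then joins each vertex outside $W$ to $W$ by one edge. Finally she claims one edge between $V_i$ and $V_{i+1}$ for each $i<q$. These stages end by her moves number $n/2$, $n-q$ and $n-1$.

Before her $t$-th move, fewer than $t(n-1)/2=tN/n$ edges have been claimed. So during the three stages Breaker owns no edge of the graphs $G_1,G_2,G_3$ formed by the last $\lfloor N/2\rfloor$, $\lfloor qN/n\rfloor$ and $\lfloor N/n\rfloor$ edges of his order, respectively. By a union bound over cuts, w.h.p.\ every $G_1[V_i]$ is connected. Some vertex has no $G_2$-edge to $W$ with probability at most $ne^{-\Omega(q)}$. Some $V_i$ and $V_{i+1}$ are not joined in $G_3$ with probability at most $qe^{-\Omega(n/q^2)}$. Hence w.h.p.\ Maker always has a suitable free edge.
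\end{proof}

\section{Random Maker games}

In this section we prove Theorem~\ref{thm:limit}. Put
\[ \rho=\frac{e^{-m}m^{k-1}}{(k-1)!},\qquad\lambda=\rho\ln n,\qquad T=\frac{n\ln n}{2m}. \]
The function $e^{-\lambda}$ is increasing in $m$ for $m\ge k-1$, and is $o(1)$ for bounded $m$. By Observation~\ref{obs:mono}, it is therefore enough to treat
\[ m=\ln\ln n+(k-1)\ln\ln\ln n+O(1), \]
which we assume from now on. Then $\lambda=\Theta(1)$.

\subsection{The minimum degree game -- Breaker's side}

As in \cite{KK,GS1}, Breaker attacks isolated vertices one after another. To obtain the exact probability, we have to choose carefully when he gives up on a vertex.

\begin{lemma}\label{lem:attack}
For every fixed $0<\alpha<1$, Breaker can keep Maker's minimum degree below $k$ with probability at least $1-e^{-(1-\alpha)\lambda}-o(1)$.
\end{lemma}

\begin{proof}
Let $\delta=m^{-1/2}$. Breaker makes up to $A=\lfloor(1-\alpha)\ln n\rfloor$ \emph{attempts}. In an attempt he picks a vertex $v$ that is isolated in $M$, and claims one edge at $v$ in each round. If Maker claims an edge at $v$ during the first $\delta n$ rounds of the attempt, he abandons it. Otherwise he continues until no edge at $v$ is free, and he has won if at that point $d_M(v)<k$. He stops if he has won or if there is no isolated vertex to pick.

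An attempt lasts at most $n$ rounds, so $O(mn\ln n)$ edges are claimed during all attempts. At the start of an attempt, $d_B(v)\le A$. Hence in round $j$ of the attempt, as long as $d_M(v)<k$, each move of Maker hits $v$ with conditional probability
\begin{equation}\label{eq:hit}
\frac{2(n-j)}{n^2}+O\Big(\frac{\ln^2n}{n^2}\Big).
\end{equation}
These values sum to $m+o(1)$ over all moves in $n$ rounds, and to $(1-O(\delta))m$ over the rounds $\delta n<j\le(1-\delta)n$. Sum over all ways of placing exactly $k-1$ hits in the latter rounds, with no other hit. This shows that, given the past, the attempt wins with probability at least
\[ (1-o(1))\,e^{-m}\frac{((1-O(\delta))m)^{k-1}}{(k-1)!}=(1-o(1))\rho . \]
So the probability that $A$ attempts are made and all fail is at most $e^{-(1-\alpha)\lambda}+o(1)$.

It remains to show that w.h.p.\ Breaker does not run out of isolated vertices. By \eqref{eq:hit}, in each of its first $\delta n$ rounds an attempt is abandoned with conditional probability at least $(2-o(1))m/n$. Its conditional expected length is thus at most
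\[ (1+o(1))\frac n{2m}+ne^{-(2-o(1))\delta m}=(1+o(1))\frac n{2m}. \]
The sum of the deviations of the lengths from their conditional means has variance at most $n^2\ln n=o(T^2)$. So w.h.p.\ all attempts are over after $(1-\alpha/2)T$ rounds. Up to that time, $M$ lies in the first $(1-\alpha/3)\frac12n\ln n$ edges of Maker's random order. These edges w.h.p.\ leave an isolated vertex (see \cite{Bol}).
\end{proof}

\subsection{The minimum degree game -- Maker's side}

Fix an arbitrary strategy of Breaker, and set
\[ \eta=m^{-2},\qquad t_1=\lceil(1+4\eta)T\rceil,\qquad t_2=t_1+\lceil\eta T\rceil,\qquad D=4k+9 . \]
Until Section~\ref{sec:finish} we consider only the first $t_2$ rounds. Following an idea of \cite{GS1}, we single out the vertices of large Breaker-degree. A vertex is a \emph{candidate} in a given round if $d_B\ge\eta n$ at the start of that round. There are at most $L=2t_2/(\eta n)=O(m\ln n)$ candidates, and we number them in order of appearance.

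Each candidate will undergo up to $J=\lfloor(1-3\eta)n\rfloor$ \emph{trials}, and will receive up to $D$ \emph{children}. A vertex is \emph{clean} if it is currently neither a candidate nor a child. For $1\le j\le J$ put
\[ a_j=\lfloor(1-2\eta)n\rfloor-j,\qquad h_j=1-(1-a_j/N)^m . \]

Suppose that Breaker claims an edge with exactly one candidate endpoint $v$, and that $v$ has had $j-1<J$ trials. Then this round is the $j$-th trial of $v$. At this point $d_B(v)\le\eta n+1+L+j$, and at most $(D+1)L$ vertices are not clean. So at least $a_j$ clean vertices are not joined to $v$ in $B$. Hence, with conditional probability at least $h_j$, the vertex $v$ has a clean neighbor in $M$ after Maker's moves in this round. Using an auxiliary coin, we declare the trial a \emph{success} with conditional probability exactly $h_j$, and only when such a neighbor exists. If the trial is a success and $v$ has fewer than $D$ children, we appoint one such neighbor as a child of $v$.

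There is at most one trial in each round. Each vertex has at most one parent, and it has had no trial when it becomes a child. A vertex is \emph{exhausted} if it has had all $J$ trials by the end of round $t_2$.

We have $\sum h_j=m-O(\eta m)=m-o(1)$ and $\sum h_j^2=O(m^2/n)$. So for fixed $i$, independent trials with success probabilities $h_1,\dots,h_J$ give fewer than $i$ successes with probability
\begin{equation}\label{eq:poisson}
\rho_i=(1+o(1))\frac{e^{-m}m^{i-1}}{(i-1)!}.
\end{equation}
Let $\phi^i_v$ be the probability, given the outcomes so far, that $v$ would finish with fewer than $i$ successes if all its remaining trials were carried out independently. As the game proceeds, $\phi^i_v$ is a martingale. It starts at $\rho_i$ and changes only at trials of $v$.

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:potential}
With probability at least $e^{-\lambda}-o(1)$, every exhausted vertex has at least $k$ successes.
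\end{lemma}

\begin{proof}
Define
\[ g(x)=\frac{1-\max\{x,\rho_k\}}{1-\rho_k},\qquad W=\prod_{v\in V}g(\phi^k_v). \]
Then $0\le W\le1$, initially $W=1$, and $W=0$ if some exhausted vertex has fewer than $k$ successes. It suffices to show that $\E W\ge e^{-\lambda}-o(1)$ after round $t_2$.

Consider the $j$-th trial of a vertex $v$. It changes $\phi=\phi^k_v$ to $\phi'$, which equals $\phi^-$ on success and $\phi^+$ on failure. Here $0\le\phi^-\le\phi\le\phi^+$ and $\phi=h_j\phi^-+(1-h_j)\phi^+$. If $\phi^+\le\rho_k$, then $g(\phi')=g(\phi)$. Otherwise
\[ \E\max\{\phi',\rho_k\}=(1-h_j)\phi^++h_j\max\{\phi^-,\rho_k\}\le\phi+h_j\rho_k . \]
In both cases
\begin{equation}\label{eq:drift}
\E g(\phi')\ge g(\phi)-\frac{h_j\rho_k}{1-\rho_k}.
\end{equation}

With $\beta=2m^{-1/4}$, we claim that
\begin{equation}\label{eq:rate}
h_j\le\frac{2m}n\,(g(\phi)+\beta).
\end{equation}
If $a_j\le m^{-1/4}n$, this follows from $h_j\le ma_j/N$. Otherwise the trials $j,\dots,J$ have at least $\sqrt m/2$ successes in expectation, so $\phi=O(m^{-1/2})$ by Chebyshev's inequality. Then $g(\phi)\ge1-\phi\ge1-\beta$, and \eqref{eq:rate} follows from $h_j\le2m/n$.

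Let $\gamma=\frac{2m}n\cdot\frac{\rho_k}{1-\rho_k}$, and let $W_t$ be the value of $W$ after $t$ rounds. At most one factor of $W$ changes in a round, and the other factors lie in $[0,1]$. So \eqref{eq:drift} and \eqref{eq:rate} give $\E W_{t+1}\ge(1-\gamma)\E W_t-\gamma\beta$. By \eqref{eq:poisson} we have $\gamma t_2=\lambda+o(1)$. Therefore
\[ \E W_{t_2}\ge(1-\gamma)^{t_2}-\beta\gamma t_2=e^{-\lambda}-o(1). \qedhere\]
\end{proof}

\subsection{Building an expander}

Call a vertex \emph{poor} if it is exhausted and has fewer than $D$ successes. Let $P$ be the set of poor vertices, and put $R=\lfloor n/(2k+2)\rfloor$.

\begin{lemma}\label{lem:typical}
W.h.p.\ the following hold after round $t_2$.
\begin{enumerate}[(a)]
\item $|P|\le(\ln n)^{1/4}$, and among a candidate and its children at most one vertex is poor.
\item Every vertex that is not exhausted has $d_M\ge\sqrt{\ln n}$.
\item Every set of $a$ vertices, where $1\le a\le n/\ln^3n$, spans fewer than $2a$ edges of $M$.
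\item $|N_M(S)|\ge k|S|$ whenever $n/\ln^4n\le|S|\le R$.
\item Any two disjoint sets of size $\lfloor R/3\rfloor$ are joined by an edge of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $i\le L$, and regard the $i$-th candidate as its own $0$-th child. For $0\le a\le D$, let $Z_a$ equal $\rho_D$ until the $a$-th child $u$ of this candidate has been identified, and $\phi^D_u$ afterwards. The vertex $u$ has had no trial when it is identified, so $Z_a$ is a martingale. For $a\ne a'$, the martingales $Z_a$ and $Z_{a'}$ never change in the same round, so $Z_aZ_{a'}$ is a martingale too. If $u$ is poor, then $Z_a=1$ at the end. Thus one specified child is poor with probability at most $\rho_D$, and two specified children are poor with probability at most $\rho_D^2$. By \eqref{eq:poisson}, $\rho_D=m^{O(1)}/\ln n$. Hence $\E|P|\le L\rho_D=m^{O(1)}$ and $L(D+1)^2\rho_D^2=o(1)$, which proves (a).

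(b) Put $\Delta=\sqrt{\ln n}$. As long as $v$ is not a candidate and $d_M(v)<\Delta$, each move of Maker hits $v$ with probability at least $(n-2-\eta n-\Delta)/N$. Over $mt_1$ moves, the corresponding binomial variable has mean at least $(1+2\eta)\ln n$. By Lemma~\ref{lem:tail}(b), the probability that $v$ is not a candidate in round $t_1$ and ends that round with $d_M(v)<\Delta$ is at most
\[ n^{-1-2\eta}e^{O(\Delta\ln\ln n)}=o(1/n). \]
Now condition on the first $t_1$ rounds, and let $v$ be one of the at most $L$ candidates. As long as $v$ has had fewer than $J$ trials and $d_M(v)<\Delta$, at least $\eta n$ edges at $v$ are free. So each of Maker's next $m(t_2-t_1)$ moves hits $v$ with probability at least $2\eta/n$, and the corresponding mean is at least $\eta^2\ln n$. Thus $v$ violates (b) with probability $e^{-\Omega(\eta^2\ln n)}=o(1/L)$.

(c) The graph $M$ lies in the first $n\ln n$ edges of Maker's random order. So (c) fails with probability at most
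\[ \sum_{a\le n/\ln^3n}\binom na\binom{\binom a2}{2a}\Big(\frac{3\ln n}n\Big)^{2a}\le\sum_{a\le n/\ln^3n}\Big(O\Big(\frac{a\ln^2n}n\Big)\Big)^a=o(1). \]

(d) and (e) Fix disjoint sets $S,S'$ with $|S||S'|\ge n^2/\ln^5n$. Until Maker claims an edge between them, each of her moves does so with probability at least $(|S||S'|-t_2)/N\ge|S||S'|/n^2$. She therefore has no such edge with probability at most $\exp(-|S||S'|\ln n/(2n))$. A union bound over at most $4^n$ pairs gives (e).

If a set $S$ of size $s$ violates (d), then $N_M(S)$ lies in a set of $ks$ vertices outside $S$. The remaining vertices number at least $n/2$ and have no neighbor in $S$. This has probability at most
\[ \sum_{s\ge n/\ln^4n}\binom ns\binom n{ks}n^{-s/4}\le\sum_{s\ge1}\big((e\ln^4n)^{k+1}n^{-1/4}\big)^s=o(1). \qedhere\]
\end{proof}

\begin{lemma}\label{lem:expander}
If the conclusions of Lemmas~\ref{lem:potential} and~\ref{lem:typical} hold, then after round $t_2$ the graph $M$ is an $(R,k)$-expander.
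\end{lemma}

\begin{proof}
Let $Q$ consist of the poor vertices and their children, so that $|Q|\le D(\ln n)^{1/4}$. We first check that every vertex $v\notin P$ has at least $D-1$ neighbors outside $Q$. If $v$ is not exhausted, this follows from (b). If $v$ is exhausted, it has $D$ children. None of them has a poor parent, and by (a) at most one of them is poor.

By (d), it is enough to consider sets $S$ with $|S|<n/\ln^4n$. Write $S_1=S\cap P$ and $S_2=S\setminus P$. The set $S_2\cup(N_M(S_2)\setminus Q)$ spans at least $(D-1)|S_2|/2=2(k+2)|S_2|$ edges. By (c), this forces
\[ |N_M(S_2)\setminus Q|\ge(k+1)|S_2| . \]
These neighbors lie outside $S$, since $S_1\subseteq Q$.

Every vertex of $S_1$ has at least $k$ children. All these children are distinct and lie in $Q$, and by (a) none of them is poor. So at least $k|S_1|-|S_2|$ of them lie outside $S$. Altogether,
\[ |N_M(S)|\ge k|S_1|-|S_2|+(k+1)|S_2|=k|S| . \qedhere\]
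\end{proof}

\subsection{The connectivity, perfect-matching and Hamiltonicity games}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Letting $\alpha\to0$ in Lemma~\ref{lem:attack} shows that Maker wins with probability at most $e^{-\lambda}+o(1)$.

For the other direction, fix any strategy of Breaker. With probability at least $e^{-\lambda}-o(1)$, after round $t_2$ the graph $M$ is an $(R,k)$-expander that satisfies Lemma~\ref{lem:typical}(e). Assume that this is the case.

For $Z\subseteq V$, let $S$ be the union of all components of $M-Z$ except a largest one. Put $\ell=\lfloor R/3\rfloor$. We claim that $|S|<3\ell$. If not, then by (e) every component has fewer than $\ell$ vertices. Some union of components then has between $\ell$ and $2\ell$ vertices, and it is not joined to the rest of $S$, contrary to (e). So $|S|\le R$, and since $N_M(S)\subseteq Z$ we get
\begin{equation}\label{eq:tough}
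|Z|\ge k|S| .
\end{equation}

\textbf{$k$-connectivity and minimum degree $k$.} If $|Z|<k$, then \eqref{eq:tough} gives $S=\emptyset$. So $M$ is $k$-connected, and in particular it has minimum degree at least $k$.

\textbf{Perfect matching.} By \eqref{eq:tough}, the graph $M-Z$ has at most $|Z|+1$ components. Since $n$ is even, at most $|Z|$ of them are odd. By Tutte's theorem, $M$ has a perfect matching.

\textbf{Hamiltonicity.} Here $k=2$, and we finish with boosters as in \cite{KK}. The graph $M$ is a connected $(R,2)$-expander with $R=\lfloor n/6\rfloor$, and it remains so as edges are added. By Lemma~\ref{lem:posa}, it has at least $n^2/72$ boosters until it becomes Hamiltonian. During Maker's next $100n$ moves Breaker owns $O(n\ln n)$ edges. So, until $M$ is Hamiltonian, each of these moves claims a booster with conditional probability at least $1/40$. Since $n$ boosters suffice, Lemma~\ref{lem:tail}(b) shows that $M$ w.h.p.\ becomes Hamiltonian.
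\end{proof}

\section{Concluding remarks and open problems}

\begin{enumerate}[(1)]
\item For a random Maker, Theorem~\ref{thm:limit} gives the probability of winning up to $o(1)$ at every bias. For a random Breaker we found the order of the second term of the critical bias, but not its coefficient: our constants $c$ and $C$ are far apart. Is there a constant $c_k$ for which the transition occurs at $\frac nk-(c_k+o(1))\sqrt n$? If so, is it the same for all the games in Theorem~\ref{thm:maker}?

\item The range in Theorem~\ref{thm:perfect} was not optimized. By Theorem~\ref{thm:breaker}, it cannot be extended to $b\ge\frac n2-c\sqrt n$. Can Maker w.h.p.\ build a Hamilton cycle in exactly $n$ rounds whenever $(\frac n2-b)/\sqrt n\to\infty$?

\item We kept $k$ fixed throughout. It would be interesting to know how fast $k$ may grow before minimum degree stops being the only obstruction for a random Maker.
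\end{enumerate}

\end{document}
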